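# A Short Proof of the Error Exponent in Anonymous Heterogeneous Distributed Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fusion center receives one observation from each of $n$ sensors of $K$ kinds, but is not told which kind produced which observation. Chen and Wang found the optimal test for this problem and a single-letter formula for its type-II error exponent. We give a short, elementary proof of the formula. Achievability follows from one identity for relative entropy. The converse follows by redrawing a small fraction of the observations and applying Jensen's inequality. The proof needs no counting of types, no version of Sanov's theorem, and no continuity of a rate function. It covers every type-I level in $(0,1)$ and allows zero probabilities. The formula as originally stated fails in some degenerate cases, and we show that our proof covers every case in which it is true.

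## I. Introduction

In a large sensor network, reports may reach the fusion center without the identities of their senders. Nothing is lost if all sensors are statistically alike. If they fall into groups with different distributions, detection becomes harder, and one would like to know by how much.

Chen and Wang [1] answered this question with two theorems. The first says that the likelihood ratio test between uniform mixtures over all group assignments is optimal. A short proof of it is already known [2], and we recall that proof for completeness. The second, which is our subject, gives the type-II error exponent on a finite alphabet. Its proof in [1] develops a generalized Sanov theorem, establishes the convexity and continuity of the rate function, and passes from an optimization over types to one over distributions.

Our contribution has two parts. First, we prove the second theorem without these steps. The idea of the converse is that a good test must accept some histogram close to the average null distribution. Any other histogram close to that average can be turned into the accepted one by changing $o(n)$ observations. Random redrawing makes these changes at an arbitrarily small cost in the exponent, and it preserves the distribution under the alternative.

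Second, we determine exactly when the formula holds. It is stated in [1] without a condition on supports, but it can fail when typical null samples are impossible under the alternative. The condition used in our converse is necessary whenever the formula is finite.

### Related Works

The short proof of optimality of the mixture test is due to Sun, Zou, Zhang and Li [2], who rely on [1] for the large-$n$ asymptotics. Marano and Willett [3] obtain the trade-off between the two error exponents for unlabeled data through Legendre transforms. They assume strictly positive distributions, and their converse concerns a fixed closed acceptance region with exponentially small type-I error.

Our argument borrows several ideas. From [1] we keep the reduction to symmetric tests, the use of a typicality test, and the choice of one accepted typical histogram in the converse. The conditioning argument in the achievability part is Csiszár's [4]. Redrawing coordinates to prove a converse is the smoothing method of Liu, van Handel and Verdú [5] and the symbol-by-symbol blurring of Lami [6]. In particular, our bound on the transition probability is essentially [6, Lemma 11]. Lemma 5.1 is an instance of cycle removal in network flows [7]. What we add is the combination of these ideas into a proof of the exponent, and each of them is proved where it is used.

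Section II sets up the problem and Section III states the results. Sections IV and V contain the proofs. Section VI compares the argument with the original one, and Section VII concludes.

## II. Problem Formulation and Preliminaries

### A. Problem Setup

Group $k\in\{1,\dots,K\}$ has $n_k$ sensors. Write $\boldsymbol\nu=(n_1,\dots,n_K)$, and let $\mathcal S_{n,\boldsymbol\nu}$ be the set of labelings $\sigma:\{1,\dots,n\}\to\{1,\dots,K\}$ that use each label $k$ exactly $n_k$ times. Given distributions $P_{\theta;k}$ on a measurable space $\mathcal X$, the hypotheses are
$$
\mathcal H_\theta:\quad X\sim\mathbb P_{\theta;\sigma}\triangleq\prod_{i=1}^nP_{\theta;\sigma(i)}\quad\text{for some }\sigma\in\mathcal S_{n,\boldsymbol\nu},\qquad\theta=0,1.
$$
A test is a measurable map $\phi:\mathcal X^n\to[0,1]$, giving the probability of deciding $\mathcal H_1$. Its worst-case errors are
$$
\mathsf{P_F}(\phi)=\max_\sigma\mathbb E_{\mathbb P_{0;\sigma}}[\phi],\qquad
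\mathsf{P_M}(\phi)=\max_\sigma\mathbb E_{\mathbb P_{1;\sigma}}[1-\phi].
$$
For $0<\epsilon<1$, let $\beta^{(n)}$ be the least value of $\mathsf{P_M}$ subject to $\mathsf{P_F}\le\epsilon$.

Fix a sequence of group sizes with $n_k/n\to\alpha_k\ge0$. Let $\underline E^*$ and $\overline E^*$ be the lower and upper limits of $-\frac1n\log\beta^{(n)}$. When they agree, their value is $E^*(\epsilon,\boldsymbol\alpha)$. We take $\log=\log_2$, $\log0=-\infty$ and $0\cdot\infty=0$.

A test is *symmetric* if it is invariant under permutations of the observations. Since all labelings are permutations of one another, a symmetric test has the same errors under every $\sigma$. Averaging an arbitrary test over all permutations gives a symmetric test whose errors are the averages over $\sigma$ of the original ones, and hence at most their maxima. To compute $\beta^{(n)}$, we may therefore use symmetric tests and one fixed $\sigma$. We write $\mathbb P_\theta=\mathbb P_{\theta;\sigma}$.

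### B. Notations

The following notation is used when $m\triangleq|\mathcal X|$ is finite.

- For $x\in\mathcal X^n$, $\Pi_x$ is its empirical distribution and $T_x$ is the set of its rearrangements.
- $\|\cdot\|$ is the $\ell_1$ norm, $d_H$ is Hamming distance, and $D(\cdot\|\cdot)$ is relative entropy.
- For a tuple $\boldsymbol U=(U_1,\dots,U_K)$ of distributions on $\mathcal X$, $\mathbb U\triangleq\prod_iU_{\sigma(i)}$.
- $M_0\triangleq\sum_k\alpha_kP_{0;k}$ is the average null distribution.
- $\mathcal G_n\triangleq\{x:\mathbb P_1(T_x)>0\}$ is the set of samples that are possible under $\mathcal H_1$, and $\rho_n\triangleq\mathbb P_0(\mathcal G_n)$.

### C. Typical Sets

Hoeffding's inequality [8] states that the average of $n$ independent $[0,1]$-valued variables differs from its mean by more than $t$ with probability at most $2e^{-2nt^2}$. Applying it to each letter gives
$$
\mathbb U\Big\{x:\Big\|\Pi_x-\sum_k\frac{n_k}{n}U_k\Big\|>t\Big\}\le2m\,e^{-2nt^2/m^2}.\tag{1}
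$$
Let $\eta_n\in(0,1)$ satisfy $\frac1n\log\eta_n\to0$. Taking $U_k=P_{0;k}$ and $t=m\sqrt{\ln(2m/\eta_n)/(2n)}$ in (1), and using $n_k/n\to\alpha_k$, we obtain $\delta_n\to0$ such that
$$
\mathcal B_n\triangleq\{x:\|\Pi_x-M_0\|\le\delta_n\}\quad\text{satisfies}\quad\mathbb P_0(\mathcal B_n^c)\le\eta_n.\tag{2}
$$

## III. Main Results

The first theorem holds on any measurable space. Let $p_{\theta;k}$ be the density of $P_{\theta;k}$ with respect to $\mu=\sum_{\theta,k}P_{\theta;k}$, and define the mixture densities
$$
\bar p_\theta(x)=\frac1{|\mathcal S_{n,\boldsymbol\nu}|}\sum_{\sigma\in\mathcal S_{n,\boldsymbol\nu}}\prod_{i=1}^np_{\theta;\sigma(i)}(x_i).
$$

**Theorem 3.1 (Optimal Test, [1, Theorem 3.1]).** *Let $\tau\ge0$ and $\gamma\in[0,1]$. Let $\phi^*$ equal $1$, $\gamma$ or $0$ according as $\bar p_1$ is greater than, equal to, or less than $\tau\bar p_0$. Every test $\phi$ with $\mathsf{P_F}(\phi)\le\mathsf{P_F}(\phi^*)$ has $\mathsf{P_M}(\phi)\ge\mathsf{P_M}(\phi^*)$. Every level $\epsilon\in(0,1)$ is attained by such a $\phi^*$.*

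The second theorem gives the exponent.

**Theorem 3.2 (Error Exponent, cf. [1, Theorem 3.2]).** *Let $\mathcal X$ be finite, let $0<\epsilon<1$, and put*
$$
D^*\triangleq\min\Big\{\sum_{k=1}^K\alpha_kD(U_k\|P_{1;k})\;:\;\sum_{k=1}^K\alpha_kU_k=M_0\Big\}.\tag{3}
$$
*Then $\underline E^*\ge D^*$. Moreover, $E^*(\epsilon,\boldsymbol\alpha)=D^*$ if $P_{0;k}\ll P_{1;k}$ for every $k$, and more generally if*
$$
\frac1n\log(\rho_n-\epsilon)^+\longrightarrow0.\tag{4}
$$

**Remark 3.1.** If $P_{0;k}\ll P_{1;k}$ for every $k$, then $\rho_n=1$, so (4) holds.

Some condition is needed. Take $K=2$, $\boldsymbol\alpha=(\frac12,\frac12)$, $P_{0;1}=P_{0;2}=\mathrm{Ber}(\frac12)$, $P_{1;1}=\mathrm{Ber}(0)$ and $P_{1;2}=\mathrm{Ber}(1)$. The choice $U_k=P_{1;k}$ gives $D^*=0$. Now decide $\mathcal H_1$ exactly when the sample contains $n_2$ ones. This test never misses, and its type-I error $\binom n{n_2}2^{-n}$ tends to zero. The true exponent is therefore infinite.

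Finally, condition (4) excludes only cases in which the formula is false.

**Proposition 3.1.** *If $D^*<\infty$ and (4) fails, then $\overline E^*>D^*$.*

*Proof.* See Appendix A. The proposition is not used in the proof of either theorem.

When $D^*=\infty$, the bound $\underline E^*\ge D^*$ already gives equality. Thus Theorem 3.2 establishes the formula of [1] whenever that formula is true.

## IV. Proof of Theorem 3.1

This is the argument of [2]. A maximum is at least an average, so every test satisfies
$$
\mathsf{P_F}(\phi)\ge\int\phi\,\bar p_0,\qquad\mathsf{P_M}(\phi)\ge\int(1-\phi)\,\bar p_1,
$$
where the integrals are with respect to $\mu^{\otimes n}$. Both are equalities for $\phi^*$, because it is symmetric. Since $(\phi^*-\phi)(\bar p_1-\tau\bar p_0)\ge0$ pointwise,
$$
\mathsf{P_M}(\phi)-\mathsf{P_M}(\phi^*)\ge\int(\phi^*-\phi)\bar p_1\ge\tau\int(\phi^*-\phi)\bar p_0\ge\tau\big(\mathsf{P_F}(\phi^*)-\mathsf{P_F}(\phi)\big).
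$$
This proves optimality. To attain level $\epsilon$, let $\tau$ be a $(1-\epsilon)$-quantile of $\bar p_1/\bar p_0$ under $\bar p_0$, and choose $\gamma$ to supply the remaining probability. ∎

## V. Proof of Theorem 3.2

We need one lemma. Two sequences with close histograms can be aligned so that they differ in few places. The lemma says that this can be done without giving any sensor a letter that it cannot produce.

**Lemma 5.1 (Alignment).** *If $x\in\mathcal G_n$ and $\mathbb P_1(y)>0$, then some $z\in T_x$ satisfies $\mathbb P_1(z)>0$ and*
$$
d_H(y,z)\le mn\,\|\Pi_x-\Pi_y\|.
$$

*Proof.* Among the $z\in T_x$ with $\mathbb P_1(z)>0$, choose one nearest to $y$. On the vertex set $\mathcal X$, draw an arrow $y_i\to z_i$ for each position $i$ with $y_i\ne z_i$.

Suppose some arrows form a directed cycle. On the corresponding positions, $y$ and $z$ carry the same letters in a different order. Copying $y$ into $z$ on these positions keeps $z$ in $T_x$, keeps every factor of $\mathbb P_1(z)$ positive, and brings $z$ nearer to $y$. This contradicts the choice of $z$.

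The graph is therefore acyclic, so there is a numbering $r:\mathcal X\to\{1,\dots,m\}$ that increases along every arrow. Hence
$$
d_H(y,z)\le\sum_{i=1}^n\big(r(z_i)-r(y_i)\big)=n\sum_{a\in\mathcal X}r(a)\big(\Pi_x(a)-\Pi_y(a)\big)\le mn\,\|\Pi_x-\Pi_y\|.\qquad∎
$$

*Proof of Theorem 3.2.*

**Part 1 (Achievability).** Take $\mathcal B_n$ from (2) with $\eta_n=\epsilon/2$. The symmetric test that accepts $\mathcal H_0$ exactly on $\mathcal B_n$ shows that $\beta^{(n)}\le\mathbb P_1(\mathcal B_n)$. It suffices to prove
$$
\liminf_{n\to\infty}-\frac1n\log\mathbb P_1(\mathcal B_n)\ge D^*.\tag{5}
$$
We may discard any $n$ with $\mathbb P_1(\mathcal B_n)=0$.

Let $R=\mathbb P_1(\,\cdot\mid\mathcal B_n)$. Let $U_k$ be the average of the marginals of $R$ over the sensors in group $k$, with $U_k=P_{1;k}$ if that group is empty. Then $R\ll\mathbb U\ll\mathbb P_1$, and
$$
-\log\mathbb P_1(\mathcal B_n)=D(R\|\mathbb P_1)=D(R\|\mathbb U)+\mathbb E_R\Big[\log\frac{\mathbb U(X)}{\mathbb P_1(X)}\Big]\ge\sum_kn_kD(U_k\|P_{1;k}),\tag{6}
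$$
because $D(R\|\mathbb U)\ge0$ and the expectation equals the last sum. Also, $\sum_k\frac{n_k}nU_k=\mathbb E_R[\Pi_X]$ lies within $\delta_n$ of $M_0$.

Pass to a subsequence that attains the lower limit in (5) and along which $\boldsymbol U$ converges. Its limit is feasible in (3). Each $D(\cdot\|P_{1;k})$ is finite and continuous on the closed set of distributions $U_k\ll P_{1;k}$. Dividing (6) by $n$ and taking the limit proves (5).

**Part 2 (Converse).** Assume (4). We may also assume $D^*<\infty$. Let $\boldsymbol U$ be any feasible tuple of finite cost in (3). Setting $U_k=P_{1;k}$ whenever $\alpha_k=0$ changes neither its cost nor its feasibility, and ensures $U_k\ll P_{1;k}$ for all $k$.

For large $n$, take $\mathcal B_n$ from (2) with $\eta_n=(\rho_n-\epsilon)/2$. Every symmetric test with $\mathsf{P_F}(\phi)\le\epsilon$ satisfies
$$
\mathbb E_{\mathbb P_0}\big[(1-\phi)\mathbf 1_{\mathcal G_n\cap\mathcal B_n}\big]\ge\rho_n-\eta_n-\epsilon=\eta_n.
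$$
Thus $1-\phi(x)\ge\eta_n$ for some $x\in\mathcal G_n\cap\mathcal B_n$. By symmetry,
$$
\mathsf{P_M}(\phi)\ge\eta_n\,\mathbb P_1(T_x).\tag{7}
$$

Fix $s\in(0,1)$, and let $q$ be the least positive value among the probabilities $P_{1;k}(a)$. Draw a sample from $\mathbb P_1$. Then let each sensor independently, with probability $s$, replace its observation by a fresh one from the same distribution. The new sample still has law $\mathbb P_1$. If $\mathbb P_1(z)>0$, this procedure turns $y$ into $z$ with probability at least $(1-s)^n(sq)^{d_H(y,z)}$. Lemma 5.1 therefore gives
$$
\begin{aligned}
\mathbb P_1(T_x)&\ge(1-s)^n\sum_y\mathbb P_1(y)\,(sq)^{mn\|\Pi_x-\Pi_y\|}\\
&\ge(1-s)^n\,\mathbb E_{\mathbb U}\Big[\frac{\mathbb P_1(Y)}{\mathbb U(Y)}\,(sq)^{mn\|\Pi_x-\Pi_Y\|}\Big],
\end{aligned}
$$
where the second line keeps only the terms with $\mathbb U(y)>0$. By Jensen's inequality,
$$
-\frac1n\log\mathbb P_1(T_x)\le\sum_k\frac{n_k}nD(U_k\|P_{1;k})+\log\frac1{1-s}+m\log\Big(\frac1{sq}\Big)\,\mathbb E_{\mathbb U}\|\Pi_x-\Pi_Y\|.\tag{8}
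$$

The last expectation is at most $\delta_n+\mathbb E_{\mathbb U}\|\Pi_Y-M_0\|$. This bound does not depend on $\phi$, and it tends to zero by (1), because $\sum_k\alpha_kU_k=M_0$. Since $\frac1n\log\eta_n\to0$, (7) and (8) yield
$$
\overline E^*\le\sum_k\alpha_kD(U_k\|P_{1;k})+\log\frac1{1-s}.
$$
Letting $s\to0$ and minimizing over $\boldsymbol U$ gives $\overline E^*\le D^*$. ∎

## VI. Discussion

### A. Comparison with the Original Proof

| Step | Proof in [1] | Present proof |
|---|---|---|
| Type-I error of the typicality test | Generalized Sanov theorem [1, App. B] and convexity of divergence | Hoeffding's inequality |
| Type-II error of that test | Generalized Sanov theorem, Pinsker's inequality, and continuity of the rate function [1, App. C] | Equation (6) and a convergent subsequence |
| Probability of one accepted histogram | Type-class estimates, then passage from integer to real optimization | Lemma 5.1, redrawing, and Jensen's inequality |

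The last row is the delicate one. The approach through types must split one prescribed histogram into $K$ integer histograms with prescribed sizes, admissible supports and nearly optimal cost. The convergence of this integer problem to (3) is asserted without proof in [1], and it is the step that fails in Remark 3.1. Our proof never rounds $\boldsymbol U$. It samples from $\mathbb U$, and the redrawing corrects the histogram.

### B. A Local Estimate

Neither (6) nor (8) uses any property of $M_0$. Let $x^{(n)}\in\mathcal G_n$ have empirical distributions converging to an arbitrary $M$. The proof of (5), with $T_{x^{(n)}}$ in place of $\mathcal B_n$, together with (8), gives
$$
-\frac1n\log\mathbb P_1(T_{x^{(n)}})\longrightarrow\min\Big\{\sum_k\alpha_kD(U_k\|P_{1;k}):\sum_k\alpha_kU_k=M\Big\}.
$$
This is the limit used in [2, eq. (23)] to approximate the mixture likelihood ratio. It thus holds along every convergent sequence of histograms of positive probability.

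## VII. Conclusion

The exponent of anonymous heterogeneous detection follows from two elementary operations on the alternative distribution. Conditioning it on a typical set gives achievability, and redrawing a small fraction of its coordinates gives the converse. Zero probabilities are handled by one cycle-removal argument, and the resulting proof covers exactly the cases in which the formula of Chen and Wang holds.

## Appendix A: Proof of Proposition 3.1

The test $\mathbf 1_{\mathcal G_n}$ has type-I error $\rho_n$ and type-II error $0$. If $\rho_n\le\epsilon$ infinitely often, then $\beta^{(n)}=0$ infinitely often, so $\overline E^*=\infty>D^*$.

Otherwise $\rho_n>\epsilon$ for all large $n$. Take $\mathcal B_n$ as in Part 1 of Section V, and consider the symmetric test
$$
\phi=(1-w)\mathbf 1_{\mathcal G_n}+w\mathbf 1_{\mathcal B_n^c},\qquad w=\frac{\rho_n-\epsilon}{\rho_n-\epsilon/2}\in(0,1).
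$$
Its type-I error is at most $(1-w)\rho_n+w\epsilon/2=\epsilon$. Hence
$$
\beta^{(n)}\le w\,\mathbb P_1(\mathcal B_n)\le\frac2\epsilon(\rho_n-\epsilon)\,\mathbb P_1(\mathcal B_n).
$$
By (5),
$$
\overline E^*\ge D^*+\limsup_{n\to\infty}\Big(-\frac1n\log(\rho_n-\epsilon)\Big).
$$
The sequence in parentheses is nonnegative, and it does not tend to zero because (4) fails. Its upper limit is therefore positive. ∎
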